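\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\vmo}{{\rm VMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof that product BMO is an intersection
of finitely many dyadic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
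\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Pipher and Ward that
$k$-parameter product $\bmo$ is the intersection of $2^k$ translates
of dyadic product $\bmo$, with equivalent norms. The harder inclusion,
of the continuous space in each dyadic space, is obtained from the
Cauchy--Schwarz inequality, a count of overlaps and a geometric
series. The proof uses no Hardy spaces, duality, atomic decompositions
or maximal functions, nor Journ\'e's lemma, and it is the same for
every~$k$. We also treat the torus, factors of higher dimension, and
the companion results for $\vmo$ and for weights.
\end{abstract}

\section{Introduction}

Many estimates in harmonic analysis are first proved on a dyadic grid
and then transferred to the continuous setting. For functions of
bounded mean oscillation, one such transfer is provided by Mei's
theorem~\cite{Mei} that $\bmo(\R)$ is the intersection of two dyadic
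$\bmo$ spaces. Li, Pipher and Ward~\cite{LPW} proved the
multiparameter version: if $\delta$ is far from the dyadic rationals,
then the product $\bmo$ space of Chang and Fefferman is the
intersection of the $2^k$ dyadic spaces formed by using, in each
variable, either the standard grid or its $\delta$-translate. Our
purpose is to prove this theorem directly from the definitions.

With one parameter it is obvious, from the description by mean
oscillation, that $\bmo$ is contained in dyadic $\bmo$. With several
parameters the spaces are defined by Carleson conditions over all open
sets, and this inclusion becomes the deeper half of the theorem. It is
quoted rather than proved in~\cite{LPW}. For two parameters it goes
back to Pipher's thesis~\cite{P}, which we know only through the
accounts in \cite{LPW} and~\cite{T}. The route taken in~\cite{LPW} is
that of Treil~\cite{T}, who iterates the one-parameter theory of
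Hilbert-space-valued $H^1$ to embed dyadic product $H^1$ in product
$H^1$. The duality theorems of Chang and Fefferman~\cite{CF} and of
Bernard~\cite{Ber} then give the inclusion. Kairema, Li, Pereyra and
Ward~\cite{KLPW} later proved the intersection theorem on spaces of
homogeneous type, by atomic decomposition and duality.

We avoid all of this theory. We expand each Haar function by
Calder\'on's formula, and sort the pieces by the ratio $2^n$ of their
scale to that of the Haar function. In each variable, the $n$th piece
has size $2^{n/2}$ for $n\leq0$, and size $2^{-3n/2}$ for $n>0$. The
pieces with $n\leq 0$ have bounded overlap and stay near the given
open set. For $n>0$ they overlap about $2^n$ times, and they require
an open set about $2^n$ times as large. After taking square roots, we
have lost $2^n$ against a gain of $2^{-3n/2}$. What remains is
$\sum 2^{-|n|/2}$. Each of these bounds simply multiplies over the
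variables.

The tools are classical. Sorting by relative scale is the usual
almost-orthogonality method of Frazier and Jawerth~\cite{FJ}, and is
close in spirit to the work of Feichtinger and Gr\"ochenig~\cite{FG}.
For multiparameter Carleson conditions such methods are developed, in
much greater generality, by Han, Li and Lu~\cite{HLL} and by Bu, Chen,
Hyt\"onen, Yang and Yuan~\cite{BCHYY}. Our contribution is the
observation that the crude count above is enough for Haar functions,
in spite of their jumps. For the opposite inclusion we give a
condensed form of the argument in~\cite{LPW}, with proofs of the two
geometric facts on which it rests.

A word on normalization is needed. The continuous Carleson condition
involves a test function~$\psi$, and in~\cite{LPW} it is imposed on
arbitrary locally integrable functions. If $\int x\psi(x)\,dx=0$, the
theorem is false without some restriction on growth
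(Example~\ref{exa:growth}), and we use the customary one. For every
other $\psi$ we show that no restriction is needed
(Proposition~\ref{prop:local}).

Section~\ref{sec:grids} contains the two geometric facts, and
Section~\ref{sec:bmo} contains the theorem and its proof. The
remaining sections are supplements. Section~\ref{sec:other} deals with
the growth condition, the torus and factors of higher dimension, and
Section~\ref{sec:classes} with $\vmo$ and weights.

\section{Dyadic grids and dilated rectangles}\label{sec:grids}

A \emph{dyadic grid} on $\R$ consists of the intervals
$s_j+2^j[l,l+1)$, for $j,l\in\Z$, where the real numbers $s_j$ satisfy
$s_{j+1}-s_j\in2^j\Z$. The standard grid $\D$ has $s_j=0$. The
translated grid $\D^\delta$ of~\cite{LPW} has
\[
 s_j=\delta\quad(j\leq0),\qquad
 s_j=\delta+\tfrac13\big(4^{\lceil j/2\rceil}-1\big)\quad(j>0).
\]
A \emph{product grid} is the set of rectangles
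$I_1\times\dots\times I_k$ in which each $I_i$ runs over a dyadic
grid. Let $\GG$ be the family of $2^k$ product grids all of whose
factors are $\D$ or $\D^\delta$.

\begin{defn}
A number $\delta\in\R$ is \emph{far from the dyadic rationals} if
\[
 \inf_{n\geq0}\,\dist(2^n\delta,\Z)>0 .
\]
\end{defn}

We fix such a $\delta$ throughout. All rectangles have sides parallel
to the axes. For a rectangle $Q$ and $\la\in[1,\infty)^k$, let $\la Q$
be the open rectangle with the same center whose $i$th side is $\la_i$
times as long. A scalar $L$ stands for $(L,\dots,L)$. The first
proposition and its proof are essentially those of Mei~\cite{Mei}; see
also~\cite{AHJOW}.

\begin{prop}\label{prop:cover}
There is a constant $L=L(\delta)$ such that for each open rectangle
$Q$ there are $\G\in\GG$ and $S\in\G$ with $Q\subset S\subset LQ$.
\end{prop}

\begin{proof}
It suffices to treat $k=1$. For $\D^\delta$, the numbers
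$\dist(2^{-j}s_j,\Z)$ are bounded away from zero for $j\leq0$, by
hypothesis. For $j>0$ they are positive, since $\delta\notin\Z$, and
they tend to $1/3$. So their infimum $\gamma$ is positive. Choose $j$
with $\gamma2^{j-1}<|Q|\leq\gamma2^j$. At scale $2^j$, the endpoints
of $\D$ are at distance at least $\gamma2^j$ from those of
$\D^\delta$, so $Q$ misses one of these two sets of endpoints. Hence
$Q$ lies in an interval $S\in\D\cup\D^\delta$ of length
$2^j<2|Q|/\gamma$. Take $L=4/\gamma$.
\end{proof}

\begin{prop}\label{prop:dilate}
Let $\Om\subset\R^k$ be open, and let $\Om_\la$ be the union of the
sets $\la Q$ over all rectangles $Q\subset\Om$. Then $\Om_\la$ is open
and $|\Om_\la|\leq\la_1\cdots\la_k|\Om|$.
\end{prop}

\begin{proof}
We may assume $|\Om|<\infty$. If $k=1$, each interval $Q\subset\Om$
lies in a component $J$ of $\Om$, and then $\la Q\subset\la J$. Thus
$|\Om_\la|\leq\sum_J\la|J|=\la|\Om|$. For general $k$, dilate in one
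variable at a time, applying the case $k=1$ on each line in that
direction and using Fubini's theorem.
\end{proof}

\section{Product $\bmo$ and dyadic product $\bmo$}\label{sec:bmo}

All functions are real-valued, and $(f,g)=\int fg$. Fix a nonzero
$\psi\in C_c^\infty(\R)$ with support in $[-1,1]$ and with
$\int\psi=0$. In this section $C$ denotes constants that depend only
on~$\psi$. For $t\in\R^k$ and $y\in(0,\infty)^k$, put
\[
 \psi_y(t)=\prod_i\frac1{y_i}\psi\Big(\frac{t_i}{y_i}\Big),\qquad
 Q_{t,y}=\prod_i(t_i-y_i,t_i+y_i),\qquad
 \frac{dy}{y}=\prod_i\frac{dy_i}{y_i}.
\]
The tent over an open set $\Om$ is
$T(\Om)=\{(t,y):Q_{t,y}\subset\Om\}$. Let
$h=\chi_{[0,1/2)}-\chi_{[1/2,1)}$. The Haar function of an interval
$I$ with left endpoint $x_I$ is $h_I(x)=|I|^{-1/2}h((x-x_I)/|I|)$, and
that of $R=I_1\times\dots\times I_k$ is
$h_R=h_{I_1}\otimes\dots\otimes h_{I_k}$.

\begin{defn}
For $f\in L^1_{\rm loc}(\R^k)$ and a product grid $\G$, set
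$d\mu_f=|f*\psi_y(t)|^2\,dt\,dy/y$ and
\[
 \|f\|_{\bmo}^2=\sup_\Om\frac{\mu_f(T(\Om))}{|\Om|},\qquad
 \|f\|_{\G}^2=\sup_\Om\frac1{|\Om|}
   \sum_{R\in\G,\ R\subset\Om}(f,h_R)^2,
\]
where $\Om$ runs over the open sets with $0<|\Om|<\infty$. The spaces
$\bmo$ and $\bmo_\G$ consist of the functions for which the respective
norm is finite and
\begin{equation}\label{eqn:growth}
 \int_{\R^k}|f(x)|\prod_i(1+x_i^2)^{-1}\,dx<\infty .
\end{equation}
\end{defn}

Condition~\eqref{eqn:growth} is the product form of the hypothesis in
the Carleson-measure characterization of $\bmo(\R)$ in~\cite{FS}. It
serves to exclude the following example.

\begin{exa}\label{exa:growth}
Suppose $\int x\psi(x)\,dx=0$, and let $f(x)=x_1\cdots x_k$. Then
$\mu_f=0$. However $(f,h_R)^2=16^{-k}|R|^3$, so $\|f\|_\G=\infty$ for
every~$\G$.
\end{exa}

\subsection{One-parameter estimates}

We need one estimate for $h$, together with Calder\'on's formula
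for~$h$. Write $\wt\psi(x)=\psi(-x)$.

\begin{prop}\label{prop:haar}
Let $k=1$. There is a constant $c=c(\psi)>0$ such that
\begin{enumerate}
\item[\textup{(i)}] $\|h*\psi_y\|_2^2\leq C\min(y,y^{-3})$ for all
  $y>0$;
\item[\textup{(ii)}] $\int_0^\infty|h*\psi_y*\wt\psi_y(x)|\,dy/y
  \leq C(1+x^2)^{-1}$ for all $x$;
\item[\textup{(iii)}] $h(x)=c\int_0^\infty
  h*\psi_y*\wt\psi_y(x)\,dy/y$ for almost every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta g(x)=g(x)-2g(x-\frac12)+g(x-1)$. For $g\in C_c^\infty$ we
have $h*g'=\Delta g=\chi_{[0,1/2]}*\chi_{[0,1/2]}*g''$, and so
\begin{equation}\label{eqn:diff}
 \|\Delta g\|_p\leq\min\big(4\|g\|_p,\|g''\|_p\big),
 \qquad 1\leq p\leq\infty .
\end{equation}
Let $\Psi$ and $\Phi$ be the compactly supported primitives of $\psi$
and $\psi*\wt\psi$. Then
\[
 h*\psi_y=\Delta[\Psi(\cdot/y)],\qquad
 h*\psi_y*\wt\psi_y=\Delta[\Phi(\cdot/y)].
\]
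Part (i) is now \eqref{eqn:diff} with $p=2$.

Since $\psi*\wt\psi$ is even, the smooth function $\Phi$ is odd. It is
supported in $[-2,2]$. Substituting $u=|x|/y$ gives
\[
 \int_0^\infty|\Phi(x/y)|\,\frac{dy}y\leq C,\qquad
 \int_0^\infty\Phi(x/y)\,\frac{dy}y=a\operatorname{sgn}x,
\]
where $a=\int_0^2\Phi(u)\,du/u$. This proves (ii) for $|x|\leq2$. For
$|x|>2$ the function $|\Delta[\Phi(\cdot/y)](x)|$ vanishes when
$y\leq|x|/4$, and is at most $Cy^{-2}$ by~\eqref{eqn:diff}, so (ii)
holds again. Finally, the integral in (iii) equals
$a\,\Delta\operatorname{sgn}=2ah$ almost everywhere. Pairing with $h$
shows that $2a=\int_0^\infty\|h*\psi_y\|_2^2\,dy/y>0$.
\end{proof}

\subsection{The multiparameter result}

\begin{thm}\label{thm:main}
Let $k\geq1$, and let $\delta$ be far from the dyadic rationals. Then
\[
 \bmo=\bigcap_{\G\in\GG}\bmo_\G
\]
with equivalent norms. More precisely:
\begin{enumerate}
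\item[\textup{(a)}] $\|f\|_\G\leq C^k\|f\|_{\bmo}$ for every product
  grid $\G$ and every $f$ satisfying~\eqref{eqn:growth};
\item[\textup{(b)}] $\|f\|_{\bmo}^2\leq(CL)^k\sum_{\G\in\GG}
  \|f\|_\G^2$ for every $f\in L^1_{\rm loc}(\R^k)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $R=I_1\times\dots\times I_k\in\G$. Rescale
Proposition~\ref{prop:haar}(iii) to each $I_i$, multiply, and
integrate against~$f$. Fubini's theorem applies, by
Proposition~\ref{prop:haar}(ii) and~\eqref{eqn:growth}, and gives
\begin{equation}\label{eqn:calderon}
 (f,h_R)=c^k\int_{(0,\infty)^k}(f*\psi_y,\ h_R*\psi_y)\,\frac{dy}y .
\end{equation}
For $n\in\Z^k$ put $|n|=\sum_i|n_i|$, $\la_i=3\max(1,2^{n_i})$,
$\Lambda_n=\la_1\cdots\la_k$, and
\[
 B_n(R)=\big\{(t,y):\ t\in\la R,\ \
   2^{n_i-1}|I_i|<y_i\leq2^{n_i}|I_i|\ \text{ for all } i\big\}.
\]
For $y$ in this range, $h_R*\psi_y$ vanishes outside $\la R$. Also, by
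Proposition~\ref{prop:haar}(i),
\[
 \iint_{B_n(R)}|h_R*\psi_y(t)|^2\,\frac{dt\,dy}y
 \leq C^k\prod_i\min(2^{n_i},2^{-3n_i})
 =(9C)^k\,2^{-|n|}\Lambda_n^{-2}.
\]
So the Cauchy--Schwarz inequality on each $B_n(R)$ turns
\eqref{eqn:calderon} into
\begin{equation}\label{eqn:gain}
 |(f,h_R)|\leq C^k\sum_{n\in\Z^k}
   2^{-|n|/2}\Lambda_n^{-1}\,\mu_f(B_n(R))^{1/2}.
\end{equation}

Now fix $n$ and an open set $\Om$ of finite measure. A point $(t,y)$
lies in at most $\Lambda_n$ of the sets $B_n(R)$, $R\in\G$. Indeed,
$y_i$ determines $|I_i|$, and then $t_i\in\la_iI_i$ leaves at most
$\la_i$ choices of $I_i$. Moreover, if $(t,y)\in B_n(R)$ then
$Q_{t,y}\subset2\la R$. Thus $B_n(R)\subset T(\Om_{2\la})$ whenever
$R\subset\Om$. By Proposition~\ref{prop:dilate},
\begin{equation}\label{eqn:loss}
 \sum_{R\subset\Om}\mu_f(B_n(R))
 \leq\Lambda_n\,\mu_f(T(\Om_{2\la}))
 \leq2^k\Lambda_n^2\,\|f\|_{\bmo}^2|\Om| .
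\end{equation}
Apply the triangle inequality in $\ell^2$ to \eqref{eqn:gain}, and
insert~\eqref{eqn:loss}. The factors $\Lambda_n$ cancel, leaving
\begin{equation}\label{eqn:sum}
 \Big(\sum_{R\subset\Om}(f,h_R)^2\Big)^{1/2}
 \leq C^k\sum_{n\in\Z^k}2^{-|n|/2}\,\|f\|_{\bmo}|\Om|^{1/2}.
\end{equation}
Since $\sum_n2^{-|n|/2}<6^k$, this proves (a).

(b) Here we follow~\cite{LPW}. Assume that the right-hand side is
finite, and fix an open set $\Om$ of finite measure. For $\G\in\GG$
let
\[
 g_\G=\sum_{R\in\G,\ R\subset\Om_L}(f,h_R)h_R .
\]
By Proposition~\ref{prop:dilate},
$\|g_\G\|_2^2\leq L^k\|f\|_\G^2|\Om|$.

Given $(t,y)\in T(\Om)$, Proposition~\ref{prop:cover} provides
$\G\in\GG$ and $S\in\G$ with $Q_{t,y}\subset S\subset\Om_L$. Each
factor of $\psi_y(t-\cdot)$ is continuous, has mean zero, and vanishes
off the corresponding side of~$S$. Replacing each factor by its
averages over short grid intervals, we see that $\psi_y(t-\cdot)$ is a
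uniform limit of linear combinations of the $h_R$ with $R\in\G$,
$R\subset S$. The function $f-g_\G$ is integrable on $S$ and
orthogonal to these $h_R$. Hence $f*\psi_y(t)=g_\G*\psi_y(t)$.

It follows that $\mu_f\leq\sum_{\G\in\GG}\mu_{g_\G}$ on $T(\Om)$. By
Plancherel's theorem the total mass of $\mu_{g_\G}$ is
$C_\psi^k\|g_\G\|_2^2$, where
$C_\psi=\int_0^\infty|\widehat\psi(s)|^2\,ds/s<\infty$. This
proves~(b).
\end{proof}

\section{Other normalizations and underlying spaces}\label{sec:other}

\subsection{Functions of arbitrary growth}

Whenever Example~\ref{exa:growth} does not apply,
condition~\eqref{eqn:growth} can be deleted from the definitions. In
particular it can be deleted if the Carleson condition is required for
every~$\psi$. We use a local reproducing formula, of a kind found in
Rychkov's work~\cite{Ryc}.

\begin{prop}\label{prop:local}
If $\int x\psi(x)\,dx\neq0$, then Theorem~\textup{\ref{thm:main}(a)}
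holds for every $f\in L^1_{\rm loc}(\R^k)$.
\end{prop}

\begin{proof}
Since $\int\Psi=-\int x\psi$, we may assume that $\int\Psi=1$. Let $H$
be the compactly supported primitive of $h$, and put
\[
 P=\Psi*\wt\Psi,\qquad \theta=P*P,\qquad
 \rho=-2\Psi*(xP),\qquad \sigma=-2\Psi*P .
\]
As $P$ is even, $\rho$ has mean zero. From $P'=-\Psi*\wt\psi$ and
$-y\partial_yP_y=((xP)')_y$ we get
$-y\partial_y\theta_y=\rho_y*\wt\psi_y$ and
$2y\,h*\theta_y=H*\sigma_y*\wt\psi_y$. Differentiating
$(1-y^2)\,h*\theta_y$ in $y$ therefore gives
\[
 (1-\e^2)\,h*\theta_\e=\int_\e^1a_y*\wt\psi_y\,\frac{dy}y,
 \qquad a_y=y\,H*\sigma_y+(1-y^2)\,h*\rho_y .
\]
As $\e\to0$, the left side tends to $h$ boundedly and almost
everywhere, with supports in a fixed compact set. So
\eqref{eqn:calderon} holds for all $f\in L^1_{\rm loc}$, as an
improper integral over $y_i\leq|I_i|$, with $c^kh_R*\psi_y$ replaced
by the tensor product of the functions $a_{y_i/|I_i|}$ rescaled to
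$I_i$.

The function $a_y$ is supported in $[-3,4]$, and
$\|a_y\|_2^2\leq Cy$ by the proof of Proposition~\ref{prop:haar}(i)
applied to~$\rho$. Thus \eqref{eqn:gain}--\eqref{eqn:sum} follow as
before, with all $n_i\leq0$ and all $\la_i=7$.
\end{proof}

\subsection{The compact case}

We regard $\bmo(\T^k)$ as the space of functions in $\bmo$ that have
period $1$ in each variable. A locally integrable periodic $f$
satisfies~\eqref{eqn:growth}, and $(f,h_R)=0$ if some side of $R$ has
length at least~$2$. Every other $R\in\G$ lies in a single unit cube
of~$\G$. By outer regularity, the supremum defining $\|f\|_\G$ may be
taken over measurable sets. Splitting these sets along the unit cubes,
we see that $\|f\|_\G$ is the dyadic product norm of $f$ on $\T^k$. So
the compact case is contained in Theorem~\ref{thm:main}.

\subsection{Factors of higher dimension}

On $\R^{m_1}\times\dots\times\R^{m_k}$, intervals become cubes and
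lengths become side lengths. Each cube in $\R^m$ carries $2^m-1$ Haar
functions. In each factor we take a nonzero radial
$\psi\in C_c^\infty$ of mean zero, supported in the unit ball, and the
weight in~\eqref{eqn:growth} becomes $\prod_i(1+|x_i|)^{-m_i-1}$. In
this subsection alone we use the theorem of Jessen, Marcinkiewicz and
Zygmund~\cite{JMZ} that the maximal operator $M$ over rectangles is
bounded on $L^p$ for $p>1$. Constants may now depend on $k$ and
the~$m_i$.

\begin{prop}
In this setting Theorem~\textup{\ref{thm:main}} holds for every finite
family $\GG$ of product grids with the covering property of
Proposition~\textup{\ref{prop:cover}}.
\end{prop}

For instance, one may use $\D$ or $\D^\delta$ in each real coordinate,
since the scale $2^j$ in the proof of Proposition~\ref{prop:cover}
depends only on the length of the interval.

\begin{proof}
The proof of (b) is unchanged. For (a), let $h$ be a Haar function of
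the unit cube in $\R^m$. If $y\leq1$, then $h*\psi_y$ is bounded, and
vanishes outside the $y$-neighborhood of the jumps of~$h$. If
$y\geq1$, it is $O(y^{-m-1})$, since $\int h=0$, and its support has
measure $O(y^m)$. Hence $\|h*\psi_y\|_2^2\leq C\min(y,y^{-m-2})$.

The function $K=\psi*\wt\psi$ is radial with mean zero. So
$\theta(x)=\int_0^1K(sx)s^{m-1}\,ds$ belongs to $C_c^\infty$, and
$\int_\e^NK_y\,dy/y=\theta_\e-\theta_N$. For $\e\leq1\leq N$ the
functions $h*(\theta_\e-\theta_N)$ are dominated by
$C(1+|x|)^{-m-1}$. They tend almost everywhere to $(\int\theta)h$ as
$\e\to0$ and $N\to\infty$, and pairing with $h$ shows that
$\int\theta>0$. This gives \eqref{eqn:calderon} as an improper
integral.

Put $\nu=\sum_im_i$, $p=1+1/\nu$ and
$\Lambda_n=\prod_i\la_i^{m_i}$. Since $pm_i\leq m_i+1$, we obtain
\eqref{eqn:gain} with $\Lambda_n^{-p/2}$ in place of
$\Lambda_n^{-1}$. It remains to bound the sum in \eqref{eqn:loss} by
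$C\Lambda_n^p\|f\|_{\bmo}^2|\Om|$.

Suppose $(t,y)\in B_n(R)$ for at least $j$ rectangles $R\subset\Om$.
These rectangles are disjoint translates of one another. The translate
of $2\la R$ centered at $t$ contains all of them, contains $Q_{t,y}$,
and has measure $2^\nu\Lambda_n|R|$. So $(t,y)$ lies in the tent over
the open set $\{M\chi_\Om>2^{-\nu-1}j/\Lambda_n\}$, whose measure is
at most $C(\Lambda_n/j)^p|\Om|$. Apply the Carleson condition to this
set and sum over $j\geq1$.
\end{proof}

\section{Product $\vmo$ and classes of weights}\label{sec:classes}

We return to $\R^k$ and derive the other intersection theorems
of~\cite{LPW}. For $\vmo$ we work with the definitions by vanishing
Carleson conditions; their relation to other definitions is discussed
in~\cite{LPW}.

\begin{defn}
Let $\K_N$ be the set of rectangles $Q\subset[-N,N]^k$ with
$|Q|\geq1/N$. A function $f\in\bmo$ belongs to $\vmo$ if the supremum
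defining $\|f\|_{\bmo}$, with $\mu_f$ restricted to
$\{(t,y):Q_{t,y}\notin\K_N\}$, tends to $0$ as $N\to\infty$. The
subspace $\vmo_\G$ of $\bmo_\G$ is defined likewise, by restricting
the sum to $R\notin\K_N$.
\end{defn}

\begin{cor}
$\vmo=\bigcap_{\G\in\GG}\vmo_\G$.
\end{cor}

\begin{proof}
Let $f\in\vmo$. Given $n$ and $N'$, if $N$ is large then
$Q_{t,y}\notin\K_{N'}$ whenever $R\notin\K_N$ and $(t,y)\in B_n(R)$.
Repeat the proof of \eqref{eqn:sum} using only $R\notin\K_N$. After
division by $|\Om|^{1/2}$, each term of the series now tends to $0$ as
$N\to\infty$, uniformly in $\Om$. By dominated convergence,
$f\in\vmo_\G$.

Conversely, let $f$ lie in every $\vmo_\G$, and let $\e>0$. Choose
$N'$, and then $A$, so that for all $\G\in\GG$ and all open $U$,
\[
 \sum_{R\in\G\setminus\K_{N'},\ R\subset U}(f,h_R)^2\leq\e|U|,
 \qquad \sum_{R\in\G\cap\K_{N'}}(f,h_R)^2\leq\e A .
\]
Repeat the proof of Theorem~\ref{thm:main}(b). If $|\Om|\geq A$, then
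$\|g_\G\|_2^2\leq2\e L^k|\Om|$. Suppose $|\Om|<A$. If $Q\subset\Om$
and $LQ$ contains a member of $\K_{N'}$, then the sides of $Q$ are
bounded below, hence also above, and so $Q\in\K_N$ for some
$N=N(N',A)$. For $Q_{t,y}\notin\K_N$ we may therefore omit the
rectangles of $\K_{N'}$ from $g_\G$, and the same bound holds. Thus
$f\in\vmo$.
\end{proof}

Finally let $w\geq0$ be locally integrable and not almost everywhere
zero. Write $w(Q)=\int_Qw$, and $\av{\cdot}_Q$ for the average
over~$Q$. We call $w$ \emph{doubling} if $w(2Q)\leq Cw(Q)$ for all
rectangles $Q$, and \emph{$\G$-doubling} if replacing one side of any
$R\in\G$ by its parent multiplies $w(R)$ by at most a constant. The
classes $A_p$ and $RH_p$ are defined by the boundedness, over all
rectangles, of
\[
 A_p(Q)=\av{w}_Q\av{w^{-1/(p-1)}}_Q^{p-1},\qquad
 RH_p(Q)=\av{w^p}_Q^{1/p}/\av{w}_Q .
\]
For $A_1$ and $RH_\infty$ the power means become essential suprema,
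while
\[
 A_\infty(Q)=\av{w}_Q\exp\av{-\log w}_Q,\qquad
 RH_1(Q)=\frac1{w(Q)}\int_Qw\log\frac{w}{\av{w}_Q}.
\]
The dyadic classes use only $Q\in\G$, and dyadic $RH_p$ weights are
also required to be $\G$-doubling.

\begin{prop}
The class of doubling weights, and each of the classes $A_p$ and
$RH_p$ for $1\leq p\leq\infty$, is the intersection of its dyadic
versions over $\G\in\GG$. For fixed $k$, $p$ and $\delta$, the
constants on each side control those on the other.
\end{prop}

\begin{proof}
The continuous conditions plainly imply the dyadic ones, once we know
that $RH_p$ weights are doubling. The $RH_p$ condition makes the
functions $w/\av{w}_Q$ uniformly integrable with respect to $dx/|Q|$
on $Q$. So $w(Q)\leq2w((1-\eta)Q)$ for some fixed $\eta>0$, and
doubling follows by iteration.

Conversely, given $Q$, choose $\G\in\GG$ and $S\in\G$ with
$2Q\subset S\subset2LQ$. Then $|S|\leq(2L)^k|Q|$, and a bounded number
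of bisections of $S$ produces a rectangle of $\G$ inside~$Q$. So
$w(S)\leq Cw(Q)$ if $w$ is $\G$-doubling. This settles the doubling
class. Integrals and suprema of nonnegative functions increase when
$Q$ is replaced by $S$, which settles $A_p$ for $p<\infty$ and $RH_p$
for $p>1$. The same monotonicity settles the two remaining classes,
because
\begin{align*}
 |Q|\log A_\infty(Q)&=\min_{b>0}\int_Q
    \Big(\frac wb-1-\log\frac wb\Big),\\
 w(Q)\,RH_1(Q)&=\min_{b>0}\int_Q\Big(w\log\frac wb-w+b\Big),
\end{align*}
and both integrands are nonnegative.
\end{proof}

\begin{thebibliography}{AHJOW}

\bibitem[AHJOW]{AHJOW}
{\sc T.C.~Anderson, B.~Hu, L.~Jiang, C.~Olson and Z.~Wei},
`On the translates of general dyadic systems on $\R$',
arXiv:1809.01075.

\bibitem[Ber]{Ber}
{\sc A.~Bernard},
`Espaces $H^1$ de martingales \`a deux indices. Dualit\'e avec les
martingales de type BMO',
\emph{Bull.\ Sci.\ Math.\ (2)}~103 (1979), 297--303.

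\bibitem[BCHYY]{BCHYY}
{\sc F.~Bu, Y.~Chen, T.~Hyt\"onen, D.~Yang and W.~Yuan},
`Real-variable theory of matrix-weighted multi-parameter
Besov--Triebel--Lizorkin-type spaces', arXiv:2603.25137.

\bibitem[CF]{CF}
{\sc S.-Y.A.~Chang and R.~Fefferman},
`A continuous version of duality of $H^1$ with BMO on the bidisc',
\emph{Ann.\ of Math.}~112 (1980), 179--201.

\bibitem[FS]{FS}
{\sc C.~Fefferman and E.M.~Stein},
`$H^p$ spaces of several variables',
\emph{Acta Math.}~129 (1972), 137--193.

\bibitem[FG]{FG}
{\sc H.G.~Feichtinger and K.~Gr\"ochenig},
`Banach spaces related to integrable group representations and their
atomic decompositions,~I',
\emph{J.\ Funct.\ Anal.}~86 (1989), 307--340.

\bibitem[FJ]{FJ}
{\sc M.~Frazier and B.~Jawerth},
`A discrete transform and decompositions of distribution spaces',
\emph{J.\ Funct.\ Anal.}~93 (1990), 34--170.

\bibitem[HLL]{HLL}
{\sc Y.~Han, J.~Li and G.~Lu},
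`Duality of multiparameter Hardy space $H^p$ on product spaces of
homogeneous type',
\emph{Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (5)}~9 (2010),
645--685.

\bibitem[JMZ]{JMZ}
{\sc B.~Jessen, J.~Marcinkiewicz and A.~Zygmund},
`Note on the differentiability of multiple integrals',
\emph{Fund.\ Math.}~25 (1935), 217--234.

\bibitem[KLPW]{KLPW}
{\sc A.~Kairema, J.~Li, M.C.~Pereyra and L.A.~Ward},
`Haar bases on quasi-metric measure spaces, and dyadic structure
theorems for function spaces on product spaces of homogeneous type',
arXiv:1509.03761.

\bibitem[LPW]{LPW}
{\sc J.~Li, J.~Pipher and L.A.~Ward},
`One-parameter and multiparameter function classes are intersections
of finitely many dyadic classes', arXiv:1204.6559. Published as
`Dyadic structure theorems for multiparameter function spaces',
\emph{Rev.\ Mat.\ Iberoam.}~31 (2015), 767--797.

\bibitem[Mei]{Mei}
{\sc T.~Mei},
`BMO is the intersection of two translates of dyadic BMO',
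\emph{C.~R.\ Acad.\ Sci.\ Paris, Ser.~I}~336 (2003), 1003--1006.

\bibitem[P]{P}
{\sc J.~Pipher},
\emph{Double index square functions and bounded mean oscillation on
the bidisc}, Ph.D.\ thesis, UCLA, 1985.

\bibitem[Ryc]{Ryc}
{\sc V.S.~Rychkov},
`Littlewood--Paley theory and function spaces with $A_p^{\rm loc}$
weights', \emph{Math.\ Nachr.}~224 (2001), 145--180.

\bibitem[T]{T}
{\sc S.~Treil},
`$H^1$ and dyadic $H^1$', in \emph{Linear and Complex Analysis},
Amer.\ Math.\ Soc., 2009, 179--194; arXiv:0809.3288.

\end{thebibliography}
\end{document}
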